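\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{nota}{Notation}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\Vc{\mathcal{V}}
\def\Pb{\overline{\P}}
\def\Pcb{\overline{\Pc}}
\def\Jb{\overline{J}}
\def\Ob{\overline{\Omega}}
\def\xb{\mathbf{x}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}

\title{A short proof of the duality for semimartingale transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality and existence theorem of Tan and Touzi
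for optimal transportation along continuous semimartingales. Separation in a
finite-dimensional space produces finite mixtures of plans which almost have
the prescribed marginals and almost achieve the dual value. One weak limit,
followed by a conditional expectation, turns them into an optimal plan. The
cost may depend on the past of the trajectory and need only be lower
semicontinuous, convex in the characteristics and coercive. The multipliers
may be taken smooth and compactly supported.

The original statement formally also admits costs which depend on the future.
We show that it is false in that generality, and we prove a corrected version
for such costs.
\end{abstract}

\section{Introduction}

The Kantorovich duality expresses the least cost of coupling two distributions
$\mu_0$ and $\mu_1$ as a supremum over potentials. Mikami and Thieullen
\cite{MT} found its analogue when the mass follows a Brownian motion with
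controlled drift. Tan and Touzi \cite{TT} let the diffusion coefficient be
controlled as well, and the cost depend on the trajectory. Their main theorem
\cite[Theorem 3.6]{TT} states that an optimal plan exists and that its cost is
\[
 \sup_{\lambda_1\in C_b(\R^d)}\bigl\{\mu_0(\lambda_0)-\mu_1(\lambda_1)\bigr\},
\]
where $\lambda_0$ is the value function of the unconstrained control problem
with terminal cost $\lambda_1$.

The proof in \cite{TT} first shows that the primal value is convex and lower
semicontinuous in the marginals. This uses an enlarged canonical space, a
time-averaging inequality, Zheng's stability theorem for semimartingales
\cite{Zheng}, and a change-of-filtration theorem to return to the original
space. The Fenchel--Moreau theorem is then applied on signed measures, and the
conjugate is identified by measurable selection, conditioning and
concatenation. Liu and Neufeld \cite{LN} and Hou and Liu \cite{HL} extend this
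scheme to jumps; the latter remove all regularity in time by means of Balder's
lower semicontinuity theorem. Backhoff-Veraguas and Pammer \cite{BP} prove
convexity, lower semicontinuity and coercivity of the cost, and then invoke
the duality theorem of weak optimal transport.

Other proofs treat the dynamics as a linear constraint. Guo and Loeper
\cite{GL} encode it by the functional It\^o formula and apply the
Fenchel--Rockafellar theorem in the mixed topology on functions of stopped
paths. They avoid measurable selection, and obtain in addition a dual problem
in terms of path-dependent equations. For Markovian costs, Huesmann and
Trevisan \cite{HT} (zero drift) and Mikami \cite{Mikami} (fixed diffusion) pass
to the Fokker--Planck equation and return by the superposition principle.

Our proof rests on one compactness statement, Proposition \ref{prop:limit}.
We record the joint law of a uniform time $t$, the whole trajectory, and the
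characteristics at the single time $t$. The cost and the dynamics are linear
in this law, so they pass to mixtures and to weak limits. The trajectory has
been kept, so no process has to be reconstructed. One inequality of the
duality then follows from Fatou's lemma. The other follows, together with
existence, by separating a point from a convex subset of $\R^{2n+1}$. The two
marginals are relaxed at the same time, so that only finite mixtures occur and
nothing has to be selected measurably. Thus we use no enlarged path space, no
stability theorem for semimartingales, no lower semicontinuity theorem for
action integrals, no superposition principle, no measurable selection and no
infinite-dimensional duality theorem.

The ingredients have a long history. Occupation measures and their
barycenters are standard in relaxed control and in its linear programming
formulation; see El Karoui, Nguyen and Jeanblanc \cite{ENJ}, Fleming and
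Vermes \cite{FV}, and Bhatt and Borkar \cite{BB}. The closest precedents for
Proposition \ref{prop:limit} are Mikami's use of the law of $(t,X_t,\beta_t)$
with Jensen's inequality \cite{Mikami}, and the measures on stopped paths of
\cite{GL}. The relaxation of marginal constraints to finitely many moments is
studied by Alfonsi, Coyaud, Ehrlacher and Lombardi \cite{ACEL}. Our
contribution is the short proof obtained by combining these ideas. We make no
claim of novelty for the weaker regularity of the cost; see \cite{GL,HL}.

One point in the statement needs care. In \cite{TT} the running cost is not
required to be nonanticipative, on the grounds that conditioning reduces the
problem to that case. This reduction is not valid: for a cost which
anticipates, existence and duality can both fail. We therefore make
nonanticipativity explicit, and treat anticipating costs separately.

Section \ref{sec:problem} sets up the problem, and Section \ref{sec:duality}
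states and proves the theorem. Section \ref{sec:anticipating}, which is not
needed for that proof, contains the counterexample and the corrected statement
for anticipating costs.

\begin{nota}
We write $\mathbf M(E)$ for the Borel probability measures on a Polish space
$E$, with the weak topology, and $\mu(\phi):=\int\phi\,d\mu$. The cone of
symmetric positive semidefinite $d\times d$ matrices is $S_d$, and $|\cdot|$ is
the Euclidean norm. We use two standard consequences of $m_n\to m$ in
$\mathbf M(E)$; see \cite[Sections 2 and 3]{Bil}. If $\phi\ge0$ is lower
semicontinuous, then $m(\phi)\le\liminf m_n(\phi)$. If $\phi$ is Borel and
$m$-a.e.\ continuous, and $\sup_n m_n(|\phi|^p)<\infty$ for some $p>1$, then
$m_n(\phi)\to m(\phi)$.
\end{nota}

\section{The transportation problem}\label{sec:problem}

On $\Omega:=C([0,1],\R^d)$, consider the coordinate process $X$ and its natural
filtration $(\Fc_t)$. Fix a nonempty closed convex set
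$U\subset S_d\times\R^d$. A \emph{plan} is a measure $\P\in\mathbf M(\Omega)$
for which there is a progressive $U$-valued process
$\nu^\P=(\alpha^\P,\beta^\P)$, a.s.\ integrable in time, such that
\[
 M:=X-X_0-\int_0^\cdot\beta^\P_t\,dt
 \quad\text{is a local martingale with}\quad
 \langle M\rangle=\int_0^\cdot\alpha^\P_t\,dt .
\]
The \emph{characteristics} $\nu^\P$ are unique $dt\otimes\P$-a.e. Let $\Pc$ be
the set of plans, $\Pc(\mu_0)$ the set of those with $X_0\sim\mu_0$, and
$\Pc(\mu_0,\mu_1)$ the set of those with, in addition, $X_1\sim\mu_1$. Given a
Borel function $L:[0,1]\times\Omega\times U\to[0,\infty]$, put
\[
 J(\P):=\E^\P\int_0^1L(t,X,\nu^\P_t)\,dt,
 \qquad
 V(\mu_0,\mu_1):=\inf_{\P\in\Pc(\mu_0,\mu_1)}J(\P),
\]
where $\inf\varnothing=\infty$.

Plans are recognized by the usual martingale problem \cite{SV}. For $u=(a,b)$,
let
\[
 G^uf:=b\cdot\nabla f+\tfrac12\operatorname{tr}(a\nabla^2f).
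\]
A \emph{test} is a quadruple $(r,s,h,f)$, where $0\le r<s\le1$, the function
$h\in C_b(\Omega)$ is $\Fc_r$-measurable, and $f\in C_c^\infty(\R^d)$.

\begin{Lemma}\label{lem:mp}
Let $\P\in\mathbf M(\Omega)$, and let $\nu$ be progressive and $U$-valued with
$\E^\P\int_0^1|\nu_t|\,dt<\infty$. Then $\P$ is a plan with characteristics
$\nu$ if and only if, for every test,
\[
 \E^\P\bigl[h\,(f(X_s)-f(X_r))\bigr]
 =\E^\P\Bigl[h\int_r^sG^{\nu_t}f(X_t)\,dt\Bigr].
\]
\end{Lemma}

The classical proof is recalled in the Appendix.

\section{The duality theorem}\label{sec:duality}

\subsection{Assumptions and statement}

\begin{Assumption}\label{ass:L}
The function $L$ is lower semicontinuous, it is convex in $u$, and
$|u|^p\le C_0(1+L(t,\xb,u))$ for some constants $p>1$, $C_0>0$ and all
$(t,\xb,u)$.
\end{Assumption}

\begin{Assumption}\label{ass:na}
The function $L$ is nonanticipative: $L(t,\xb,u)=L(t,\xb_{\cdot\wedge t},u)$.
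\end{Assumption}

For a multiplier $\lambda_1\in C_b(\R^d)$, define
\[
 \Lambda(\mu):=\inf_{\P\in\Pc(\mu)}\bigl\{J(\P)+\E^\P[\lambda_1(X_1)]\bigr\},
 \qquad \lambda_0(x):=\Lambda(\delta_x).
\]
Both functions take values in $[-\|\lambda_1\|_\infty,\infty]$. The dual value
is
\begin{equation}\label{eq:dual}
 \Vc(\mu_0,\mu_1):=\sup_{\lambda_1\in C_b(\R^d)}
 \bigl\{\mu_0(\lambda_0)-\mu_1(\lambda_1)\bigr\}.
\end{equation}
The next lemma shows that it is well defined and at most $V(\mu_0,\mu_1)$.

\begin{Lemma}\label{lem:weak}
Under Assumptions \ref{ass:L} and \ref{ass:na}, the function $\lambda_0$ is
lower semicontinuous, and $\mu_0(\lambda_0)-\mu_1(\lambda_1)\le J(\P)$ for every
$\P\in\Pc(\mu_0,\mu_1)$.
\end{Lemma}

\begin{Theorem}\label{thm:main}
Under Assumptions \ref{ass:L} and \ref{ass:na},
\[
 V(\mu_0,\mu_1)=\Vc(\mu_0,\mu_1)
 \qquad\text{for all }\mu_0,\mu_1\in\mathbf M(\R^d),
\]
and an optimal plan exists whenever $\Pc(\mu_0,\mu_1)\ne\varnothing$. The
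supremum in \eqref{eq:dual} is unchanged if $\lambda_1$ is restricted to
$C_c^\infty(\R^d)$.
\end{Theorem}

\begin{Remark}
Assumption \ref{ass:L} is implied by Assumptions 3.1 and 3.3 of \cite{TT}.
Their Assumption 3.2, uniform continuity in time, is not needed. The last
assertion of the theorem gives the reduction to smooth multipliers of
\cite[Theorem 3.8]{TT}, without uniform continuity in $\xb$.
\end{Remark}

Both results are deduced in Section \ref{sec:proof} from the following
proposition.

\subsection{Limits of mixtures}

Let $\Cc\subset\mathbf M(\Omega)\times[0,\infty)$ be the set of finite convex
combinations of pairs $(\Q,c)\in\Pc\times[0,\infty)$ with $J(\Q)\le c$.

\begin{Proposition}\label{prop:limit}
Let Assumptions \ref{ass:L} and \ref{ass:na} hold. Suppose that
$(\P_n,c_n)\in\Cc$, that $c_n\to c<\infty$, and that the laws
$\P_n\circ X_0^{-1}$ are tight. Then a subsequence of $(\P_n)$ converges weakly
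to a plan $\P$ with $J(\P)\le c$.
\end{Proposition}

\begin{proof}
Write $\P_n=\sum_jw_{nj}\Q_{nj}$ as a finite convex combination of plans of
finite cost, with $\sum_jw_{nj}J(\Q_{nj})\le c_n$.

\smallskip
(1) \emph{Tightness.} Let $K,\delta,\eps>0$ and $\eta:=K\delta^{1-1/p}$. For a
plan $\Q$, we have $\int_0^1|\nu^\Q_t|^p\,dt\le K^p$ outside an event of
probability at most $C_0(1+J(\Q))K^{-p}$. In that case H\"older's inequality
gives
\[
 \int_0^1|\nu^\Q_t|\,dt\le K,\qquad
 \int_r^s|\nu^\Q_t|\,dt\le\eta\quad\text{for }0\le s-r\le\delta .
\]
By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, each
coordinate of $M$ has the form $M^i=W_{\langle M^i\rangle}$, where $W$ is a
real Brownian motion on an extension of the probability space. Applying this
to each $\Q_{nj}$ and averaging, we get
\[
 \P_n\Bigl[\sup_{|s-r|\le\delta}|X^i_s-X^i_r|>\eta+\eps\Bigr]
 \le\frac{C_0(1+c_n)}{K^p}
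 +\operatorname{Prob}\Bigl[\sup_{r,s\le K,\ |s-r|\le\eta}|W_s-W_r|>\eps\Bigr].
\]
Taking $K$ large and then $\delta$ small makes both $\eta$ and the right-hand
side small, uniformly in $n$. As the initial laws are tight, so is $(\P_n)$, by
the modulus of continuity criterion \cite[Theorem 7.3]{Bil}.

\smallskip
(2) \emph{Passage to the limit.} Define
$m_n\in\mathbf M([0,1]\times\Omega\times U)$ by
\[
 m_n(\phi):=\sum_jw_{nj}\,\E^{\Q_{nj}}\int_0^1\phi(t,X,\nu^{\Q_{nj}}_t)\,dt .
\]
Its $(t,\xb)$-marginal is $dt\otimes\P_n$. Moreover $m_n(L)\le c_n$, and so
$m_n(|u|^p)\le C_0(1+c_n)$. Since $U$ is closed, $(m_n)$ is tight. Along a
subsequence, $\P_n\to\P$ and $m_n\to m$. The $(t,\xb)$-marginal of $m$ is
$dt\otimes\P$, and $m(L)\le c$ by lower semicontinuity. In particular
$m(|u|)<\infty$.

We claim that, for every test,
\begin{equation}\label{eq:linear}
 \E^\P\bigl[h\,(f(X_s)-f(X_r))\bigr]
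 =\int\1_{(r,s]}(t)\,h(\xb)\,G^uf(\xb_t)\;m(dt,d\xb,du).
\end{equation}
By Lemma \ref{lem:mp} and linearity, this holds for $(\P_n,m_n)$. The integrand
on the left is bounded and continuous. The integrand on the right is bounded by
a multiple of $|u|$, hence bounded in $L^p(m_n)$ uniformly in $n$, and it is
continuous off the $m$-null set $\{t=r\}\cup\{t=s\}$. Both sides therefore
converge, which proves \eqref{eq:linear}.

\smallskip
(3) \emph{Conditioning.} Let $k(t,\xb_{\cdot\wedge t};du)$ be the conditional
law of $u$ given $(t,\xb_{\cdot\wedge t})$ under $m$, modified on a null set so
that it always has a first moment. Set
\[
 \nu_t(\xb):=\int_Uu\;k(t,\xb_{\cdot\wedge t};du).
\]
This process is progressive and $dt\otimes\P$-integrable, and it is $U$-valued
because $U$ is closed and convex. The last integrand in \eqref{eq:linear} is
linear in $u$, with bounded coefficients which depend only on
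$(t,\xb_{\cdot\wedge t})$. We may thus replace $u$ by $\nu_t(\xb)$ there. By
Lemma \ref{lem:mp}, $\P$ is a plan with characteristics $\nu$. Finally, by
Assumption \ref{ass:na} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
 J(\P)\le\E^\P\int_0^1\!\!\int_UL(t,X_{\cdot\wedge t},u)\,
 k(t,X_{\cdot\wedge t};du)\,dt=m(L)\le c .
\end{equation}
This completes the proof.
\end{proof}

\subsection{Proof of the duality}\label{sec:proof}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
Suppose that $\mu^n\to\mu$ and $\Lambda(\mu^n)\to l<\infty$. Choose
$\P_n\in\Pc(\mu^n)$ with $J(\P_n)+\E^{\P_n}[\lambda_1(X_1)]\to l$. Along a
subsequence $J(\P_n)$ has a finite limit, and Proposition \ref{prop:limit}
gives $\P\in\Pc(\mu)$ with $J(\P)+\E^\P[\lambda_1(X_1)]\le l$. Hence $\Lambda$
is lower semicontinuous, and so is $\lambda_0$.

Now let $\P\in\Pc(\mu_0,\mu_1)$. If $\mu_0(D)>0$, then
$\P[\,\cdot\mid X_0\in D]$ is a plan with the same characteristics as $\P$,
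since we condition on an event of $\Fc_0$. Summing over the half-open dyadic
cubes $D$ of side $2^{-n}$ with $\mu_0(D)>0$, we obtain
\[
 \int\Lambda\bigl(\mu_0(\,\cdot\mid D_n(x))\bigr)\,\mu_0(dx)
 =\sum_D\mu_0(D)\,\Lambda\bigl(\mu_0(\,\cdot\mid D)\bigr)
 \le J(\P)+\mu_1(\lambda_1),
\]
where $D_n(x)$ is the cube containing $x$. For $\mu_0$-a.e.\ $x$, the measures
$\mu_0(\,\cdot\mid D_n(x))$ are all defined and converge to $\delta_x$. Fatou's
lemma and the lower semicontinuity of $\Lambda$ give
$\mu_0(\lambda_0)\le J(\P)+\mu_1(\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be the supremum in \eqref{eq:dual} over $C_c^\infty(\R^d)$. The choice
$\lambda_1=0$ and Lemma \ref{lem:weak} show that $0\le v\le\Vc\le V$. If
$v=\infty$, there is nothing more to prove. Assume $v<\infty$. Then
$\Cc\ne\varnothing$, since otherwise $\lambda_0\equiv\infty$. It suffices to
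find $\P\in\Pc(\mu_0,\mu_1)$ with $J(\P)\le v$.

Take a sequence $(\phi_k)$ in $C_c^\infty(\R^d)$ which is uniformly dense in
$C_c(\R^d)$. Fix $n$, and put $\Phi:=(\phi_1,\dots,\phi_n)$. We claim that the
point $(\mu_0(\Phi),\mu_1(\Phi),v)$ lies in the closure of the convex set
\[
 \bigl\{\bigl(\E^\P[\Phi(X_0)],\E^\P[\Phi(X_1)],c\bigr):(\P,c)\in\Cc\bigr\}
 \subset\R^{2n+1}.
\]
If not, a separating hyperplane gives $f,g\in C_c^\infty(\R^d)$, $\kappa\in\R$
and $\eps>0$ such that
\[
 \kappa c+\E^\P[g(X_1)-f(X_0)]\ge\kappa v+\mu_1(g)-\mu_0(f)+\eps
 \qquad\text{for all }(\P,c)\in\Cc .
\]
Letting $c\to\infty$ shows that $\kappa\ge0$. As $c\ge0$ on $\Cc$, the
inequality persists if we halve $\eps$ and increase $\kappa$ slightly. After
rescaling we may therefore assume $\kappa=1$. Take $\lambda_1:=g$ and
$c:=J(\P)$, and minimize over the plans $\P\in\Pc(\delta_x)$ of finite cost:
\[
 \lambda_0(x)-f(x)\ge v+\mu_1(\lambda_1)-\mu_0(f)+\eps
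 \qquad\text{for all }x\in\R^d .
\]
Integration against $\mu_0$ yields
$\mu_0(\lambda_0)-\mu_1(\lambda_1)\ge v+\eps$, contrary to the definition of
$v$. The claim follows.

Hence there are $(\P_n,c_n)\in\Cc$ with $c_n\to v$ and
\[
 \bigl|\E^{\P_n}[\phi_k(X_i)]-\mu_i(\phi_k)\bigr|\le1/n
 \qquad\text{for }k\le n,\ i=0,1 .
\]
The laws $\P_n\circ X_i^{-1}$ converge vaguely to the probability measure
$\mu_i$, and thus weakly. Proposition \ref{prop:limit} now provides
$\P\in\Pc(\mu_0,\mu_1)$ with $J(\P)\le v$.
\end{proof}

\section{Anticipating costs}\label{sec:anticipating}

Assumption \ref{ass:na} was used only in \eqref{eq:jensen}. It is needed in the
same way, tacitly, where Jensen's inequality is applied in
\cite[Proposition 3.11(ii)]{TT}. We first show that it cannot simply be
omitted, and then prove what remains true without it.

\subsection{A counterexample}

Let $d=2$, write $X=(Y,Z)$ and $\xb=(\mathbf y,\mathbf z)$, and set
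\[
 U:=\{\operatorname{diag}(1,0)\}\times[-3,3]^2,\qquad
 \ell(\xb,u):=|b^1-\mathbf z_{2/3}|+\max_{s\le1/3}|\mathbf z_s| .
\]
Given a real Brownian motion $W$ and an independent fair sign $\theta$, let
\[
 X^\eps_t:=\bigl(W_t+\theta t,\ \theta\max(\eps t,3t-1)\bigr),
 \qquad 0\le\eps\le1 .
\]
Let $\mu_0:=\delta_0$, and let $\mu_1$ be the law of
$X^\eps_1=(W_1+\theta,2\theta)$. The two costs below are nonnegative,
continuous, convex in $u$ and independent of $t$, and $U$ is compact. They
therefore satisfy Assumptions 3.1--3.3 of \cite{TT}.

\begin{Proposition}
\textup{(i)} For $L=\ell$, we have $V(\mu_0,\mu_1)=0$, and no plan is optimal.

\textup{(ii)} For $L=\exp(\mathbf y_1^4)\,\ell$, we have
$V(\mu_0,\mu_1)=\infty$ and $\Vc(\mu_0,\mu_1)=0$.
\end{Proposition}

\begin{proof}
We first check that no $\P\in\Pc(\mu_0,\mu_1)$ satisfies
\begin{equation}\label{eq:zero}
 \ell(X,\nu^\P_t)=0\qquad dt\otimes\P\text{-a.e.}
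\end{equation}
Under \eqref{eq:zero}, $Z$ vanishes on $[0,1/3]$, and the drift $\beta^1$ of $Y$
equals $Z_{2/3}$. As $\beta^1$ is progressive,
$Z_{2/3}=\limsup_n n\int_0^{1/n}\beta^1_t(Y,0)\,dt$ a.s., and the right-hand
side is measurable for $\bigcap_{t>0}\sigma(Y_s,\,s\le t)$. By Girsanov's
theorem, the law of $Y$ is equivalent to the Wiener measure. By Blumenthal's
zero--one law, $Z_{2/3}$ is then a.s.\ constant. But then $Y_1$ has variance
$1$, whereas $W_1+\theta$ has variance $2$.

(i) For $\eps>0$, the sign $\theta$ can be read from $X^\eps_t$ at every $t>0$.
The law of $X^\eps$ thus belongs to $\Pc(\mu_0,\mu_1)$, with
$\beta^1_t=\operatorname{sign}Z_t$, and its cost is $\eps/3$. So $V=0$, and an
optimal plan would satisfy \eqref{eq:zero}.

(ii) The laws of $X^0$ given $\theta=1$ and given $\theta=-1$ are plans in
$\Pc(\delta_0)$ of zero cost, and their terminal laws average to $\mu_1$. Hence
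$\lambda_0(0)\le\mu_1(\lambda_1)$ for all $\lambda_1$, and $\Vc=0$.

Now let $\P\in\Pc(\mu_0,\mu_1)$ and $2/3\le s<1$. The increment $Y_1-Y_s$
differs by at most $3$ from a nondegenerate Gaussian variable independent of
$\Fc_s$, so $\E^\P[\exp(Y_1^4)\mid\Fc_s]=\infty$ a.s. The variable
$R_s:=\int_0^s\ell(X,\nu^\P_t)\,dt$ is $\Fc_s$-measurable, and
$J(\P)\ge\E^\P[R_s\exp(Y_1^4)]$. A finite cost would force $R_s=0$ a.s.\ for
every such $s$, which is \eqref{eq:zero}. Therefore $V=\infty$.
\end{proof}

\subsection{The corrected statement}

The obstruction disappears if the drift may use information which $X$ has not
yet revealed, as it may on the enlarged space of \cite{TT}. Let
\[
 \Ob:=\Omega\times\{\mathbf n\in C([0,1],\R^{d^2+d}):\mathbf n_0=0\},
\]
with coordinate process $(X,N)$. Let $\Pcb$ be the set of laws on $\Ob$ under
which $N$ is absolutely continuous, $\dot N$ is $U$-valued, and $X$ has
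characteristics $\dot N$ in the filtration of $(X,N)$. Put
$\Jb(\Pb):=\E^{\Pb}\int_0^1L(t,X,\dot N_t)\,dt$. The marginal constraints still
bear on $X$ alone.

\begin{Proposition}
Let Assumption \ref{ass:L} hold.

\textup{(i)} The conclusions of Lemma \ref{lem:weak} and Theorem \ref{thm:main}
hold when $(\Pc,J)$ is replaced by $(\Pcb,\Jb)$ in all definitions.

\textup{(ii)} They hold for $(\Pc,J)$ itself if
\[
 L(t,\xb,a,b)=L_1(t,\xb_{\cdot\wedge t},a,b)+L_2(t,\xb,a),
\]
where $L_1,L_2\ge0$ are Borel, and $L_1$ is convex and lower semicontinuous in
$(a,b)$.
\end{Proposition}

Part (ii) allows an additive payoff depending on the whole trajectory. It also
allows arbitrary anticipation when the drift is a function of the diffusion
coefficient, as in martingale transport and in the financial applications of
\cite{TT}.

\begin{proof}
(i) Section \ref{sec:proof} uses only Proposition \ref{prop:limit} and
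conditioning on $X_0$. It is thus enough to prove that proposition for
$(\Pcb,\Jb)$. The elements of $\Pcb$ are exactly the plans for the process
$(X,N)$, with $N_0=0$, whose characteristics lie in the image of $U$ under the
linear injection $(a,b)\mapsto(\operatorname{diag}(a,0),(b,a,b))$. Steps
(1)--(3), except for \eqref{eq:jensen}, therefore apply. They give
$\Pb_n\to\Pb\in\Pcb$ and $m_n\to m$ along a subsequence, with $m(L)\le c$ and
$\dot N$ integrable for $dt\otimes\Pb$.

For $r<s$ and \emph{every} $h\in C_b(\Ob)$ with bounded support,
\[
 \E^{\Pb_n}\bigl[h\,(N_s-N_r)\bigr]=\int\1_{(r,s]}(t)\,h\,u\;dm_n .
\]
This identity passes to the limit as in Step (2). The functions $\1_{(r,s]}h$
determine finite signed measures on $(0,1]\times\Ob$. Hence $\dot{\mathbf n}_t$
is the conditional mean of $u$ under $m$ given all of $(t,\xb,\mathbf n)$.
Jensen's inequality for this conditioning gives $\Jb(\Pb)\le m(L)\le c$.

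(ii) A plan $\P$ lifts to an element of $\Pcb$ with the same cost, namely the
law of $(X,\int_0^\cdot\nu^\P_t\,dt)$. Conversely, let $\Pb\in\Pcb$ have finite
cost. Let $\P$ be the law of $X$ under $\Pb$, and $m$ the law of
$(t,X,\dot N_t)$ under $dt\otimes\Pb$. It\^o's formula gives \eqref{eq:linear}.
By Step (3), $\P$ is a plan whose $L_1$-cost is at most that of $\Pb$. The
$L_2$-costs agree, because the quadratic variation of $X$ does not depend on
the filtration. So $J(\P)\le\Jb(\Pb)$. The two formulations thus have the same
$V$ and the same $\lambda_0$, and optimal elements of $\Pcb$ with finite cost
project to optimal plans. The result follows from (i).
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:mp}]
For $f\in C_c^\infty(\R^d)$, the process
\[
 M^f:=f(X)-f(X_0)-\int_0^\cdot G^{\nu_t}f(X_t)\,dt
\]
is dominated by an integrable variable. By a monotone class argument, the test
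identities say exactly that every $M^f$ is a martingale. If $\P$ is a plan with
characteristics $\nu=(\alpha,\beta)$, this follows from It\^o's formula.

Conversely, choose $f$ equal to $x^i$, or to $x^ix^j$, on the ball of radius
$R+1$, and stop when $|X|\ge R$. Letting $R\to\infty$, we see that
$M:=X-X_0-\int_0^\cdot\beta_t\,dt$ and
\[
 X^iX^j-X^i_0X^j_0
 -\int_0^\cdot\bigl(X^i_t\beta^j_t+X^j_t\beta^i_t+\alpha^{ij}_t\bigr)\,dt
\]
are local martingales. By integration by parts, so is
$\langle M^i,M^j\rangle-\int_0^\cdot\alpha^{ij}_t\,dt$. Being continuous and of
finite variation, it vanishes.
\end{proof}

\end{document}
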